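\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\en}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\tor}{\mathbb{T}^2}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Sh}{\mathcal{S}}
\newtheorem{Th}{Theorem}
\newtheorem{Lm}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}

\begin{document}
\title{An Enstrophy Cascade in Viscosity Solutions of 2-D Euler}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct the enstrophy-dissipating solutions of the 2D incompressible Euler equations whose existence was conjectured by Eyink. Given $T>0$ and any nonnegative Radon measure $\mu$ on $(0,T)\times\tor$, we find an initial vorticity, independent of the viscosity, whose unforced Navier-Stokes evolutions are uniformly bounded in the Besov space $B^{0,\infty}_\infty$. They therefore obey the Kraichnan-Batchelor $k^{-3}$ bound, and they converge to an Euler solution as the viscosity vanishes. The viscous enstrophy dissipation and the inertial enstrophy flux of the limit both converge to $\mu$, without passage to subsequences. The limit satisfies the third-order law of the direct cascade, although its particle trajectories are unique. We also show that the general assertions of the conjecture fail: under the same bound the flux can be negative or have no limit. Finally, the bound itself fails for Baire-generic data in the closure of the smooth functions in $B^{0,\infty}_2$.
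\end{abstract}

\section{Introduction}

The theory of Kraichnan, Leith and Batchelor \cite{Kr67,Leith,Ba69} makes three predictions about the small scales of a two-dimensional flow at high Reynolds number. The energy spectrum is close to $k^{-3}$, the nonlinearity carries a flux of enstrophy through this range of scales, and viscosity destroys enstrophy at the same rate, however small the viscosity is. On a finite time interval this is impossible for a fixed initial vorticity in $L^2$, because enstrophy is then conserved in the inviscid limit \cite{Lions,Ey,LMN,TD}.

Eyink \cite{Ey} pointed out that there is no contradiction, since a $k^{-3}$ spectrum has infinite enstrophy. He proved that Navier-Stokes solutions which obey a uniform $k^{-3}$ upper bound have Euler limits, with vorticity in the Besov space $B^{0,\infty}_2$, and that the enstrophy flux of such a limit makes sense at each scale. He then conjectured that the flux converges at small scales, that its limit equals the limit of the viscous dissipation and is therefore nonnegative, and that it is strictly positive for some solution. The last statement says that the Euler equations really do support an enstrophy cascade.

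Lopes Filho, Mazzucato and Nussenzveig Lopes \cite{LMN} showed that the equality can fail, by an example in the plane with zero flux and nonzero viscous dissipation. That example has no cascade, and it leaves the existence statement open. As far as we know, no viscosity solution in Eyink's class with nonzero flux has been exhibited since. The flux laws have been derived conditionally for randomly forced flows \cite{BCPW}, and the analogous spectrum has been established for passive scalars \cite{BBP,LM}. Convex integration gives non-conservative Euler solutions with vorticity in $L^p$ for $p$ slightly above $1$, but these are not viscosity limits \cite{BCK}.

We prove the existence statement in a strong form: {\it every nonnegative measure in space-time is at once the enstrophy flux and the limiting viscous dissipation of an unforced flow with fixed initial data.} In particular, the flux can be a positive constant throughout space and time. The vorticity is bounded, uniformly in the viscosity, in $B^{0,\infty}_\infty$, the smallest of the spaces $B^{0,\infty}_p$. The same method shows that the other statements of the conjecture are false. It also shows that the uniform $k^{-3}$ bound, which is assumed in \cite{Ey} and singled out there as the hard problem, does not follow from the corresponding bound on the data.

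Section 2 states and discusses the results. Section 3 contains the proofs.

\section{Statement of Results}

On $\tor=\mathbb{R}^2/2\pi\mathbb{Z}^2$ we consider mean-zero solutions of
\begin{equation}
\partial_t\om^\nu+u^\nu\cdot\nabla\om^\nu=\nu\Delta\om^\nu,\qquad u^\nu=\nabla^\perp\Delta^{-1}\om^\nu,\qquad \om^\nu(0)=\om_0, \label{NS}
\end{equation}
where $\nabla^\perp=(-\partial_2,\partial_1)$. For $\nu>0$ we mean the Leray solution, and $\nu=0$ gives the Euler equations.

For a real Schwartz function $\varphi$ on $\mathbb{R}^2$ put $\varphi_\en=\en^{-2}\varphi(\cdot/\en)$, $f_\en=\varphi_\en*f$ and $\hat\varphi(\xi)=\int\varphi(z)e^{-i\xi\cdot z}dz$. We call $\varphi$ a mollifier if $\hat\varphi(0)=1$. A weak Euler solution then satisfies
\begin{equation}
\partial_t\tfrac12\om_\en^2+\nabla\cdot\big[\tfrac12\om_\en^2u_\en+\om_\en\sigma_\en\big]=-Z_\en(\om),\qquad Z_\en(\om):=-\nabla\om_\en\cdot\sigma_\en, \label{bal}
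\end{equation}
with $\sigma_\en=(u\om)_\en-u_\en\om_\en$. The product $u\om$ is defined by the identity $\om u^\perp=\nabla\cdot(u\otimes u)-\frac12\nabla|u|^2$. The function $Z_\en(\om)$ is the enstrophy flux of \cite{Ey} across the scale $\en$.

Let $P_Nf=\rho_{2^{-N}}*f$, $N\geq1$, be the Littlewood-Paley blocks. Here $\hat\rho\ge0$ is smooth, radial and supported in $\frac12\le|\xi|\le2$, and $\sum_{N\in\mathbb{Z}}\hat\rho(2^{-N}\xi)=1$ for $\xi\neq0$. Let $P_0$ be the remaining low-frequency block, and $\|f\|_{B^{0,\infty}_p}=\sup_{N\geq0}\|P_Nf\|_p$. The uniform Kraichnan-Batchelor bound is
\begin{equation}
\sup_{\nu>0}\|\om^\nu\|_{L^2(0,T;B^{0,\infty}_2)}<\infty. \label{KB}
\end{equation}
Only $\nu\le1$ matters here, since the energy identity takes care of $\nu\geq1$.

A heuristic argument explains the construction. Suppose that near a fluid particle the vorticity contains parallel waves of small amplitude $a$, one in each octave of wavenumber. Parallel waves hardly interact. Each carries the enstrophy density $a^2/4$, and the larger scales multiply all their wavenumbers by a common factor $r(t)$. A wave of initial wavenumber $\la$ passes the filter while $\en\la r<1$, and it survives viscosity while $\nu\la^2\int_0^tr^2<1$. Counting the waves gives
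\begin{equation}
Z_\en\approx\frac{a^2}{4}\frac{d}{dt}\log_2r,\qquad
\nu|\nabla\om^\nu|^2\approx\frac{a^2}{4}\frac{d}{dt}\log_2\Big(\int_0^tr^2\Big)^{1/2}. \label{heur}
\end{equation}
These expressions differ in general. But if $r$ increases by a very large factor $A$ just after a time $t_*$, then to leading order both are the point mass $\frac14a^2\log_2A$ at $t_*$. We shall let $a\to0$ and $A\to\infty$ at small scales, and assemble $\mu$ from such point masses. The stretching has to be produced by the flow itself, and it will come from two further families of waves.

Our main result is the following. Write $Q=(0,T)\times\tor$.

\begin{Th}
Let $T>0$ and let $\mu$ be a nonnegative Radon measure on $Q$. There exists $\om_0\in B^{0,\infty}_\infty(\tor)$ for which the solutions of (\ref{NS}) have the following properties.
\begin{enumerate}
\item[(i)] $\sup_{0<\nu\le1}\sup_{0\le t\le T}\|\om^\nu(t)\|_{B^{0,\infty}_\infty}<\infty$. In particular, (\ref{KB}) holds.
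\item[(ii)] As $\nu\to0$, $u^\nu$ converges in $C([0,T];C^\alpha)$, for all $\alpha<1$, to a weak Euler solution $u$ with vorticity $\om\in L^\infty(0,T;B^{0,\infty}_\infty)$. This is the only weak solution with the given initial velocity whose energy does not exceed its initial value.
\item[(iii)] For every mollifier, in the sense of distributions on $Q$,
\begin{equation}
\lim_{\en\to0}Z_\en(\om)=\lim_{\nu\to0}\nu|\nabla\om^\nu|^2=\mu. \label{main}
\end{equation}
\end{enumerate}
Moreover, $\om_0$ can be taken arbitrarily close in $B^{0,\infty}_\infty$ to any smooth mean-zero $\bar\om_0$. Given any positive sequence $g_N\to0$, one can also arrange that, for all large $N$ and all $t\in[0,T]$,
\begin{equation}
\max_{|l-N|\le2}\|P_l\om(t)\|_2\geq g_N. \label{lower}
\end{equation}
\end{Th}

The choice $\mu=\eta\,dx\,dt$, with a constant $\eta>0$, proves the existence statement in Conjecture 1 of \cite{Ey}. By (i) and (\ref{lower}), the energy spectrum, averaged over a few octaves, is $k^{-3}$ up to a factor which decays as slowly as we please. The regularity cannot be raised to any positive H\"older exponent, since both limits in (\ref{main}) vanish when $\om_0\in L^p$ with $p>2$ \cite{Ey,LMN}.

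The velocity in (ii) is log-Lipschitz, so its particle trajectories are unique. Dissipation was linked in \cite{Ey} with a breakdown of that uniqueness, by analogy with passive scalars in H\"older flows. Theorem 1 shows that no such breakdown is needed.

The cascade is also visible in the velocity increments $\delta_zu=u(\cdot+z)-u$. We obtain for an individual flow the third-order law which Bernard \cite{Be} and Lindborg \cite{Li} derived for turbulent ensembles.

\begin{Cor}
For the solutions constructed in Theorem 1 and every $\psi\in C_c^\infty(0,T)$,
\[
\lim_{\en\to0}\frac1{\en^3}\int_0^Tdt\,\psi(t)\int_{S^1}\frac{dn}{2\pi}\int_{\tor}dx\,(n\cdot\delta_{\en n}u)\,|\delta_{\en n}u|^2=\frac14\int_Q\psi\,d\mu .
\]
\end{Cor}

The remaining statements of the conjecture concern all viscosity solutions which obey (\ref{KB}). They fail even under the stronger bound (i).

\begin{Th}
(a) For any nonnegative Radon measures $\mu,\mu'$ on $Q$ there exists $\om_0$ with properties (i) and (ii) such that, for every mollifier,
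\[
\nu|\nabla\om^\nu|^2\to\mu,\qquad Z_\en(\om)\to\mu-\mu'
\]
in the sense of distributions on $Q$.

(b) There exists $\om_0$ with properties (i) and (ii) for which neither $Z_\en(\om)$ nor $\nu|\nabla\om^\nu|^2$ has a distributional limit.
\end{Th}

Thus a viscosity solution may have a strictly negative flux. By the uniqueness in (ii), its initial datum then admits no Euler solution at all which has nonincreasing energy and is dissipative in the sense $\lim Z_\en\geq0$.

Our last theorem concerns the hypothesis (\ref{KB}).

\begin{Th}
Let $\mathcal{B}$ be the closure in $B^{0,\infty}_2(\tor)$ of the smooth mean-zero functions. For each $T>0$, the set of $\om_0\in\mathcal{B}$ for which (\ref{KB}) holds is meagre in $\mathcal{B}$.
\end{Th}

The data in Theorems 1 and 2 are specially designed and depend on $T$. We prove nothing about typical flows, forced steady states, or the precise logarithmic correction of \cite{Kr71}. The conjecture in \cite{Ey} is phrased for a class of functions $h(\om)$, and we treat only the enstrophy $h=\frac12\om^2$. This suffices to prove its existence statement and to refute its general ones.

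The proofs draw on several known ideas. The transport of a short wave by a given flow is the geometric optics of \cite{CC,LH,FV}. Layers of vorticity, each deformed by the preceding ones, are used in constructions of blow-up such as \cite{CMZ,ABC}. Regularity along a transported vector field is Chemin's method for vortex patches \cite{Ch}, which was extended to viscous flow in \cite{Da,Hm}. The timing of the stretching rests on the Orr mechanism \cite{Orr}. In Theorem 3 a large deformation is converted into norm inflation, as in \cite{BL}.

The main new difficulty is that (\ref{main}) must hold at every small scale. The waves therefore cannot be widely separated in frequency, and their sum is unbounded. Proposition 1 below allows a wave to be added within an octave of the previous ones, uniformly in $\nu$.

\section{Proofs}

\noindent{\bf 3.1. Adding one wave}
\medskip

\noindent Throughout, $T$ is fixed, $0\le\nu\le1$, and bounds are uniform in $t\in[0,T]$. Matrices carry the operator norm, and compositions are taken in $x$ at fixed $t$. We recall \cite{MB} that smooth data have global smooth solutions, which are bounded on $[0,T]$ in every $C^m$ uniformly in $\nu$, and that
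\begin{equation}
\|u(t)\|_{H^m}\le\|u(0)\|_{H^m}\exp\Big(C_m\int_0^t\|\nabla u\|_\infty\Big). \label{Hm}
\end{equation}

There are two parameters, a small $\delta>0$ and a large frequency $\la$. We write $F\le\la^{s+}$ if, for every $\kappa>0$, one has $F\le\la^{s+\kappa}$ whenever $\delta\le\delta_0(\kappa)$ and $\la\geq\la_0(\kappa,\delta)$. The thresholds may also depend on $T$ and on any order of differentiation or Lebesgue exponent appearing in $F$. They do not depend on $\nu$ or on the functions involved. We write
\[
f=O^*(\la^s)\quad\text{if}\quad\|\nabla^mf\|_\infty\le\la^{s+m+}\ \text{ for each }m\geq0,
\]
and call $f$ {\it slow} if both $f$ and $\nabla f$ are $O^*(1)$. Products of slow functions are slow.

By {\it interpolation} we mean the following fact. If $f=O^*(\la^{s'})$ for some $s'$, and $\|f\|_p\le\la^{s+}$ for every $p<\infty$, then $f=O^*(\la^s)$. It follows from the Gagliardo-Nirenberg inequality
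\[
\|\nabla^mf\|_\infty\le C\|f\|_p^{1-\vartheta}\|f\|_{C^l}^{\vartheta},\qquad\vartheta=\frac{m+2/p}{l+2/p},
\]
on taking $p$ and $l$ large.

\begin{Prop}
Let $u$ be a smooth solution of (\ref{NS}), with vorticity $\om$, flow $\Phi$ and deformation matrix $M=\nabla\Phi$. Let $a,\phi\in C^\infty(\tor)$, $\tau=\nabla^\perp\phi$ and $\Gamma=\delta\log\la$. Suppose that, for all $m\le1/\delta$,
\begin{gather}
\|\nabla u\|_\infty\le\Gamma\ \text{ on }[0,T],\qquad\|\nabla^m\om_0\|_\infty\le\la^{m+1},\qquad\|\tau\cdot\nabla\om_0\|_\infty\le\la^\delta, \label{H1}\\
\|a\|_\infty\le\Gamma,\qquad\|a\|_{C^m}+\|\phi\|_{C^m}\le\la^\delta,\qquad|\tau|\geq\la^{-\delta}\ \text{ on }\supp a. \label{H2}
\end{gather}
Let $\tilde u,\tilde\om,\tilde\Phi,\tilde M$ belong to the solution with initial vorticity $\om_0-\la^{-2}\Delta(a|\tau|^{-2}\cos\la\phi)$. Near $\supp a$ put
\[
\xi=M^{-\top}\nabla\phi,\qquad\gamma=\exp\Big(-\nu\la^2\int_0^t|\xi|^2\Big),\qquad\theta=\int_0^t\gamma|\xi|^{-2},
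\]
and note that $|\xi|=|M\tau|$. Then:
\begin{enumerate}
\item[(a)] $\nabla u,\nabla\tilde u,M,\tilde M$ are $O^*(1)$, and
\[
\|\tilde u-u\|_\infty\le\la^{-1+},\qquad\|\nabla(\tilde u-u)\|_\infty\le\|a\|_\infty+\la^{-1+}.
\]
\item[(b)] $\tilde\Phi=\Phi\circ\Psi$, where $|\Psi(t,x)-x|\le\la^{-1+}$ and, for every $f\in C^1(\tor)$,
\[
\|f\circ\Psi-f\|_\infty\le\la^{-1+}\|\tau\cdot\nabla f\|_\infty+\la^{-2+}\|\nabla f\|_\infty .
\]
\item[(c)] $\|\tilde M-M(\mathrm{Id}+a\theta\cos(\la\phi)\,\tau\otimes\nabla\phi)\|_\infty\le\la^{-1+}$.
\item[(d)] Let $\varphi$ be a real Schwartz function, $\en\geq0$ and $F=a\gamma\,\hat\varphi(\en\la\xi)$. Then
\[
\|(\tilde\om-\om)_\en\circ\Phi-\re(Fe^{i\la\phi})\|_\infty\le C_\varphi\la^{-1/3+},\qquad\|F\|_{C^1}\le C_\varphi\la^{0+}.
\]
For $\en=0$, filtering means multiplication by $\hat\varphi(0)$.
\end{enumerate}
\end{Prop}

\noindent{\it Proof: Step 1. Crude bounds.} By (\ref{Hm}) and Sobolev imbedding, $\nabla u=O^*(\la^3)$. Since $\|\nabla u\|_\infty\le\Gamma$, interpolation gives $\nabla u=O^*(1)$. We have $|M|\le e^{\Gamma T}=\la^{\delta T}$. Differentiating $\partial_tM=(\nabla u\circ\Phi)M$ repeatedly and using Gronwall's inequality gives $M=O^*(1)$. The backward flow gives $\nabla\Phi^{-1}=O^*(1)$ in the same way. Composition with $\Phi$ or $\Phi^{-1}$ therefore preserves the classes $O^*(\la^s)$ and preserves slowness.

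\smallskip
{\it Step 2. Regularity along the wave crests.} Let $D_t=\partial_t+u\cdot\nabla$ and
\[
\Theta=\phi\circ\Phi^{-1},\qquad X=\nabla^\perp\Theta,\qquad Y=X\cdot\nabla u,\qquad G=X\cdot\nabla\om .
\]
Then $D_tX=Y$, $X\circ\Phi=M\tau$ and $\nabla\Theta\circ\Phi=\xi$. We claim that $X$ and $Y$ are slow.

First let $\beta(t)$ solve $\beta'+2\Gamma\beta=2\nu$, $\beta(0)=\la^{-4}$. Then $(D_t-\nu\Delta)(\om^2+\beta|\nabla\om|^2)\le0$. The maximum principle gives $\beta|\nabla\om|^2\le4\Gamma^2+1\le5\Gamma^2$. Since $\nu/\beta=\Gamma+\frac12(\log\beta)'$ and $\beta\le1+2T$,
\begin{equation}
\nu\int_0^T\|\nabla\om\|_\infty^2\,dt\le C\delta^2(\log\la)^3. \label{bern}
\end{equation}

Next, apply $\Delta$ to $D_t\Theta=0$, and apply $X\cdot\nabla$, which commutes with $D_t$, to the vorticity equation. Using $\nabla\cdot X=0$ we find
\begin{align*}
D_t\Delta\Theta&=G-2\,\partial_ku_i\,\partial_i\partial_k\Theta,\\
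(D_t-\nu\Delta)G&=-\nu\,\partial_k(\partial_kX\cdot\nabla\om)-\nu\,\nabla\cdot(\partial_kX\,\partial_k\om).
\end{align*}
Let $2\le p<\infty$. In the $L^p$ estimate for $G$, integrate the right side by parts and absorb $\nabla G$ in the diffusion term. With $\|\nabla^2\Theta\|_p\le C_p\|\Delta\Theta\|_p$ this gives
\[
\frac{d}{dt}\|\Delta\Theta\|_p\le\|G\|_p+C_p\Gamma\|\Delta\Theta\|_p,\qquad
\frac{d}{dt}\|G\|_p^2\le C_p\,\nu\|\nabla\om\|_\infty^2\|\Delta\Theta\|_p^2 .
\]
Put $\Gamma_1=\sqrt\delta\log\la$ and $\mathcal{E}=\|\Delta\Theta\|_p^2+\Gamma_1^{-2}\|G\|_p^2$. Then
\[
\mathcal{E}'\le C_p\big(\Gamma_1+\Gamma_1^{-2}\nu\|\nabla\om\|_\infty^2\big)\mathcal{E}.
\]
By (\ref{bern}) the coefficient has time integral at most $C\sqrt\delta\log\la$, and $\mathcal{E}(0)\le\la^{0+}$ by hypothesis. Hence $\mathcal{E}\le\la^{0+}$, and by interpolation $\nabla X$ and $G$ are $O^*(1)$. The divergence and curl of $Y$ are sums of $G$ and of products of entries of $\nabla X$ and $\nabla u$. So $\|\nabla Y\|_p\le\la^{0+}$, and interpolation proves the claim.

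\smallskip
{\it Step 3. The wave.} Let $B=a\gamma|\xi|^{-2}$, $b=B\circ\Phi^{-1}$, and
\begin{gather*}
v=-\la^{-2}\nabla^\perp(b\cos\la\Theta)=v_1+v_2,\\
v_1=\la^{-1}bX\sin\la\Theta,\qquad v_2=-\la^{-2}\cos(\la\Theta)\nabla^\perp b .
\end{gather*}
Then $v$ is divergence-free and $v(0)=\tilde u(0)-u(0)$.

On $\supp a$ we have $|\xi|\geq c:=\la^{-\delta(1+T)}$. Put $h(t)=\exp(-\frac12\nu\la^2c^2t)$, so that $\gamma\le h^2$ there. The function $t^{-1}\int_0^t|\xi|^2$ is slow by Step 2. The powers of $\nu\la^2t$ produced by differentiating $\gamma$ are absorbed by one factor $h$, at the cost of powers of $c^{-1}$. Thus $b/h$ is slow. Also
\[
D_tb=-\big(2|X|^{-2}X\cdot Y+\nu\la^2|X|^2\big)b,
\]
so $D_tb$ is $(1+\nu\la^2)h$ times a slow function.

Let $\mathcal{L}v=D_tv+v\cdot\nabla u-\nu\Delta v$. Since $D_t\nabla b=\nabla D_tb-(\nabla u)^\top\nabla b$, we get
\[
\mathcal{L}v_2=(1+\nu\la^2)h\,O^*(\la^{-2}).
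\]
Next, $\nu\Delta v_1=-\nu\la^2|X|^2v_1+\nu h\,O^*(1)$. Hence
\[
\mathcal{L}v_1=2\la^{-1}b\big(Y-|X|^{-2}(X\cdot Y)X\big)\sin\la\Theta+\nu h\,O^*(1).
\]
The first term equals $\la^{-1}P\,\nabla\Theta\sin\la\Theta$, where $P=2b|X|^{-2}Y\cdot\nabla\Theta$ is slow. It therefore differs from $-\la^{-2}\nabla(P\cos\la\Theta)$ by $O^*(\la^{-2})$. Finally $v\cdot\nabla v=O^*(\la^{-2})$, because $X\cdot\nabla\Theta=0$. As $\int_0^T\nu\la^2h\,dt\le2c^{-2}$, we conclude that
\begin{equation}
\mathcal{L}v+v\cdot\nabla v=R+\text{a gradient},\qquad\int_0^T\|R\|_\infty\,dt\le\la^{-2+}. \label{res}
\end{equation}
We note also that
\begin{equation}
\nabla v=b\cos(\la\Theta)\,X\otimes\nabla\Theta+O^*(\la^{-1}),\qquad|b||X|^2\le\|a\|_\infty . \label{gradv}
\end{equation}

\smallskip
{\it Step 4. The error.} The field $w=\tilde u-u-v$ vanishes initially and solves
\[
\partial_tw+\tilde u\cdot\nabla w+w\cdot\nabla(u+v)-\nu\Delta w+\nabla\pi=-R,
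\]
where $-\Delta\pi=\nabla\cdot\big(w\cdot\nabla\tilde u+w\cdot\nabla(u+v)+R\big)$. Let $[0,T']\subset[0,T]$ be the largest interval on which $\|\nabla w\|_\infty\le1$. There the gradients of $\tilde u$ and $u+v$ are at most $4\Gamma$. The Calder\'on-Zygmund inequality gives, for $2\le p<\infty$,
\[
\frac{d}{dt}\|w\|_p\le C_p\big(\Gamma\|w\|_p+\|R\|_p\big),
\]
so $\|w\|_p\le\la^{-2+}$ by (\ref{res}). Step 1 applies to $\tilde u$ on $[0,T']$, so $w=O^*(1)$ there, and interpolation gives
\begin{equation}
w=O^*(\la^{-2}). \label{err}
\end{equation}
In particular $\|\nabla w\|_\infty\le\frac12$, and so $T'=T$. With (\ref{gradv}) this proves (a).

\smallskip
{\it Step 5. The flow.} The map $\Psi=\Phi^{-1}\circ\tilde\Phi$ is the flow of
\[
W=M^{-1}\,(v+w)\circ\Phi=\la^{-1}B\tau\sin\la\phi+O^*(\la^{-2}).
\]
Integrating $W\cdot\nabla f$ along its trajectories gives (b). We apply (b) twice. With $f=\phi$ it gives $|\la\phi\circ\Psi-\la\phi|\le\la^{-1+}$. With $f=M(t,\cdot)$ it gives $|M\circ\Psi-M|\le\la^{-1+}$, since $\tau\cdot\nabla M=\nabla(M\tau)-M\nabla\tau=O^*(1)$ by Step 2.

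Put $\mathcal{N}=\cos(\la\phi)\,\tau\otimes\nabla\phi$. Then $\nabla W=B\mathcal{N}+O^*(\la^{-1})$, and it follows that $|\nabla W\circ\Psi-B\mathcal{N}|\le\la^{-1+}$. Since $\mathcal{N}^2=0$, the matrix $K=\mathrm{Id}+a\theta\mathcal{N}$ solves $\partial_tK=B\mathcal{N}K$, and $|K^{\pm1}|\le\la^{0+}$. Therefore
\[
|\partial_t(K^{-1}\nabla\Psi)|\le\la^{-1+}|K^{-1}\nabla\Psi|,
\]
which gives $|\nabla\Psi-K|\le\la^{-1+}$. Now (c) follows from $\tilde M=(M\circ\Psi)\nabla\Psi$.

\smallskip
{\it Step 6. Filtering.} By (\ref{gradv}) and (\ref{err}), $\tilde\om-\om=f\cos\la\Theta+O^*(\la^{-1})$, where $f=(a\gamma)\circ\Phi^{-1}$ is slow. Taylor expansion of $f$ and $\Theta$ in the convolution gives
\[
\big|(fe^{i\la\Theta})_\en-fe^{i\la\Theta}\hat\varphi(\en\la\nabla\Theta)\big|\le C_\varphi\la^{0+}(\en+\la\en^2).
\]
This proves the first bound in (d) when $\en\le\la^{-2/3}$. For larger $\en$ the two terms are separately small, because $|(\tilde\om-\om)_\en|\le C_\varphi\en^{-1}\|\tilde u-u\|_\infty$ and $|\hat\varphi(\en\la\xi)|\le C_\varphi/(\en\la c)$. The bound on $F$ holds because $a\gamma$ and $\xi$ are slow and $\en\la|\nabla\hat\varphi(\en\la\xi)|\le C_\varphi/c$. $\Box$

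\bigskip
\noindent{\bf 3.2. Trains of waves}
\medskip

\noindent Fix a smooth mean-zero $\bar\om_0$ and let $\la_j=2^j$. A {\it train} consists of an amplitude $a\in C^\infty(\tor)$, a phase $\phi\in C^\infty(\tor)$, a finite or infinite set $I$ of integers greater than $j_0$, and weights $c_j\in[0,1]$ for $j\in I$. We require that $\nabla\phi$ be a locally constant unit vector near $\supp a$, and we write $\tau=\nabla^\perp\phi$. A {\it system} is a family of trains with disjoint index sets such that:
\begin{enumerate}
\item[(S1)] the sum of $\|a\|_\infty$ over all trains is less than $\delta$;
\item[(S2)] for each train, $\|a\|_{C^m}+\|\phi\|_{C^m}\le2^{\delta\min I}$ for $m\le1/\delta$;
\item[(S3)] for two different trains, either the phases have disjoint supports, or the index sets can be named so that $\sup I\le\delta\min I'$.
\end{enumerate}
For $j\in I$ put $a_j=c_ja$, $\phi_j=\phi$ and $\tau_j=\tau$. For unused indices let these be zero. Define
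\[
\om_{0,n}=\bar\om_0-\sum_{j_0<j\le n}\la_j^{-2}\Delta(a_j\cos\la_j\phi_j),\qquad\om_0=\lim_{n\to\infty}\om_{0,n}.
\]
Let $u_n^\nu,\om_n^\nu,\Phi_n^\nu,M_n^\nu$ belong to the smooth solution with datum $\om_{0,n}$.

Only finitely many bounds of the form $F\le\la^{s+}$ are used below. We fix $\delta\le1/100$ so small, and then $j_0$ so large, that each of them holds with $\kappa=1/100$ for $\la\geq\la_{j_0}$. These choices depend on $T$ and $\bar\om_0$ but not on the system.

\begin{Prop}
For every system, $\om_0$ has properties (i) and (ii) of Theorem 1, and
\[
\|\om_0-\bar\om_0\|_{B^{0,\infty}_\infty}\le C(\delta+\la_{j_0}^{-1/4}).
\]
If all trains are finite, then $\sup_t\|P_N\om(t)\|_\infty\to0$ as $N\to\infty$.
\end{Prop}

\noindent{\it Proof: Step 1. Induction.} We first show that
\begin{equation}
\|\tau_l\cdot\nabla\om_{0,n}\|_\infty\le\la_l^{4\delta}\qquad(l>n\geq j_0). \label{tang}
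\end{equation}
Consider the term $j\le n$ of $\om_{0,n}$. If $j$ and $l$ belong to the same train, the derivative falls only on $a_j$, and the result is at most $C\la_l^\delta$. If the two phases have disjoint supports, the result is zero. Otherwise $\la_j\le\la_l^\delta$, and the result is at most $C\la_l^{3\delta}$. Summation gives (\ref{tang}) when $j_0$ is large. Similarly, $\|\nabla^m\om_{0,n}\|_\infty\le\la_n^{m+1}$ for $m\le1/(4\delta)$.

For large $j_0$ the bound
\begin{equation}
\|\nabla u_n^\nu\|_\infty\le2\delta n \label{lip}
\end{equation}
holds with $n=j_0$. If it holds with $n=j-1$, then Proposition 1 applies to the $j$th wave, with $\la=\la_j$ and with $4\delta$ in place of $\delta$. Part (a) gives (\ref{lip}) with $n=j$. So Proposition 1 applies at every step. We denote its objects by $\Psi_j,\xi_j,F_j$.

By part (a), $u_n^\nu$ converges in $C([0,T];C^{3/4})$, uniformly in $\nu$, to a weak solution $u^\nu$ with datum $\om_0$. For $\nu>0$ this is the Leray solution, since the latter depends continuously on the initial velocity in $L^2$. Put $u=u^0$. By part (b), $\Phi_n^\nu$ converges to a flow $\Phi^\nu$ of $u^\nu$, which is continuous and measure-preserving, and hence onto. We have
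\begin{equation}
\|u^\nu-u_n^\nu\|_\infty+\|\Phi^\nu-\Phi_n^\nu\|_\infty\le\la_n^{-1+}. \label{tail}
\end{equation}

\smallskip
{\it Step 2. The vorticity along trajectories.} We have $\Phi^\nu=\Phi_n^\nu\circ\Xi_n$, where $\Xi_n=\lim_l\Psi_{n+1}\circ\cdots\circ\Psi_l$ moves points by at most $\la_n^{-1+}$. Telescoping part (b) gives
\[
\|f\circ\Xi_n-f\|_\infty\le\sum_{l>n}\big(\la_l^{-1+}\|\tau_l\cdot\nabla f\|_\infty+\la_l^{-2+}\|\nabla f\|_\infty\big).
\]
By (S3), $\tau_l\cdot\nabla\phi_j=0$ for $j\le l<j/\delta$. Using this and (\ref{tang}) we obtain
\begin{equation}
\|\phi_j\circ\Xi_{j-1}-\phi_j\|_\infty\le\la_j^{-2+},\qquad\|\om_{0,n}\circ\Xi_n-\om_{0,n}\|_\infty\le\la_n^{-1+}. \label{frozen}
\end{equation}
Now compose part (d) for the $j$th wave with $\Xi_{j-1}$ and sum over $j$. For every $n\geq j_0$,
\begin{equation}
\om^\nu_\en\circ\Phi^\nu=(\om_n^\nu)_\en\circ\Phi^\nu+\sum_{j>n}\re(F_je^{i\la_j\phi_j})+O(\la_n^{-1/4}), \label{rep}
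\end{equation}
with a constant depending only on $\varphi$. The series converges uniformly in $x$ if $\en>0$ or $\nu t>0$.

\smallskip
{\it Step 3. A train is stretched as a whole.} Fix a train. By (S3), an index $j$ with $\delta\min I<j\le\sup I$ is unused, or belongs to this train, or belongs to one whose phase has disjoint support. In each case $a_j\,\tau_j\otimes\nabla\phi_j$ annihilates $\tau$. Part (c) therefore gives, on $\supp a$,
\begin{equation}
|M_l^\nu\tau-M_n^\nu\tau|\le\la_n^{-1+}\qquad\text{for }\max(j_0,\delta\min I)\le n\le l\le\sup I. \label{whole}
\end{equation}
Also $|M_n^\nu\tau|^{\pm1}\le\la_n^{0+}$. Define the {\it stretching factor} of the train by $r^\nu=|M^\nu_{\min I-1}\tau|$, and put $r=r^0$. Then
\begin{equation}
\tfrac12r^\nu\le|\xi_j|\le2r^\nu\qquad\text{on }\supp a,\ \text{ for all }j\in I. \label{comp}
\end{equation}

Take $\varphi=\rho$ and $\en=2^{-N}$. By (\ref{comp}), at each point only a bounded number of the $F_j$ in one train are nonzero. Thus $\sum_{j\in I}|F_j|\le C\|a\|_\infty$. Formula (\ref{rep}) with $n=j_0$ and (S1) give
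\[
\|\om^\nu(t)-\om^\nu_{j_0}(t)\|_{B^{0,\infty}_\infty}\le C(\delta+\la_{j_0}^{-1/4}),\qquad0\le\nu\le1,
\]
where the block $P_0$ is controlled by (\ref{tail}). This proves (i) and the estimate for $\om_0-\bar\om_0$.

Taking instead $n=\lfloor N/2\rfloor$, we have $\|P_N\om_n^\nu\|_\infty\le2^{-N}\la_n^{1+}$, and only trains with $\sup I>n$ contribute to (\ref{rep}). This proves the last assertion.

\smallskip
{\it Step 4. The inviscid limit.} The energy estimate and (\ref{lip}) give $\|u_n^\nu-u_n^0\|_2\le\nu\la_n^{1+}$. The inequality $\|f\|_{C^1}\le C\|f\|_2^{1/2}\|f\|_{C^3}^{1/2}$ then bounds this difference in $C^1$ by $\nu^{1/2}\la_n^{3/2+}$. Gronwall's inequality for the flows and their gradients costs at most a further factor $\la_n^{1+}$, so
\begin{equation}
\|u_n^\nu-u_n^0\|_\infty+\|\Phi_n^\nu-\Phi_n^0\|_\infty+\|M_n^\nu-M_n^0\|_\infty\le\nu^{1/2}\la_n^3. \label{visc}
\end{equation}
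With (\ref{tail}) this shows that $u^\nu\to u$ uniformly. By (i), the convergence holds in $C^\alpha$ for every $\alpha<1$.

Finally, let $u'$ be a weak Euler solution with the same datum and $\|u'(t)\|_2\le\|u(0)\|_2$. The weak-strong stability estimate (\cite{Lions}, Section 4.4) states that, for almost every $t$,
\[
\|u'(t)-u_n^0(t)\|_2\le\|u(0)-u_n^0(0)\|_2\exp\int_0^t\|\nabla u_n^0\|_\infty .
\]
The right side is at most $\la_n^{-1+}$, so $u'=u$. $\Box$

\bigskip
\noindent{\bf 3.3. Flux and dissipation}
\medskip

\noindent We now prove a precise form of (\ref{heur}). There are two cases, which we treat together. In each we define an integer $N$, a function $D$ on $Q$, and, for each train, a function $\Lambda$ on $(0,T]\times\supp a$:
\[
\begin{array}{lllll}
\text{(F)}&\nu=0,&2^{-N-1}<\en\le2^{-N},&D=Z_\en(\om),&\Lambda=\log_2r;\\[3pt]
\text{(V)}&\en=0,&2^{-N-1}<\sqrt\nu\le2^{-N},&D=\nu|\nabla\om^\nu|^2,&\Lambda=\frac12\log_2\int_0^tr^2.
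\end{array}
\]
For each train let $\Sigma(y)=\sum_{j\in I,\,j\le y}c_j^2$.

\begin{Prop}
Let $\varphi$ be a mollifier, $\psi\in C_c^\infty(Q)$ and $\dot\psi(t,x)=\frac{d}{dt}\psi(t,\Phi^0(t,x))$. In both cases, as $N\to\infty$,
\begin{equation}
\int_QD\psi=\sum\Big\{\frac14\int_Qa^2\big[\Sigma(N-\Lambda)-\Sigma(N)\big]\dot\psi+O(\|a\|_\infty^2)\Big\}+o(1). \label{formula}
\end{equation}
The sum is over the trains which have an index in $(N/10,2N)$. The implied constant does not depend on the train or on $N$.
\end{Prop}

\noindent{\it Proof:} Let $n=\lfloor N/10\rfloor$, and consider only times $t\geq t_0>0$, where $\psi$ vanishes before $t_0$. Call an error {\it negligible} if it is $O(2^{-cN})$ for some $c>0$. Multiplication by a power of $N$ preserves this property.

For $j\geq2N$, the decay of $\hat\varphi$ or of the exponential gives $|F_j|\le C\la_j^{-1/2+}$. By the vorticity equation and (\ref{frozen}), $(\om_n^\nu)_\en\circ\Phi^\nu$ differs from $\om_{0,n}$ by $O(\en\la_n^{1+}+\nu\la_n^{2+}+\la_n^{-1+})$. So (\ref{rep}) becomes
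\begin{equation}
\om^\nu_\en\circ\Phi^\nu=\om_{0,n}+\sum_{n<j<2N}\re(F_je^{i\la_j\phi_j})+\text{negligible}. \label{rep2}
\end{equation}
In particular $\|\om_\en^\nu\|_\infty\le CN$.

In case (F), test (\ref{bal}) with $\psi$. The components of $\sigma_\en$ are linear combinations of first derivatives of $(u\otimes u)_\en-u_\en\otimes u_\en$. This tensor is unchanged when a constant is subtracted from $u$. Since $u\in C^{3/4}$, it follows as in \cite{CET} that $|\sigma_\en|\le C\en^{1/2}$. Also $|u-u_\en|\le C\en^{3/4}$. In case (V) use instead
\[
\int_QD\psi=\frac12\int_Q(\om^\nu)^2(\partial_t\psi+u^\nu\cdot\nabla\psi+\nu\Delta\psi).
\]
In either case we change variables by $\Phi^\nu$, and use (\ref{tail}) and (\ref{visc}), to find
\[
\int_QD\psi=\frac12\int_Q(\om_\en^\nu\circ\Phi^\nu)^2\,\dot\psi+\text{negligible}.
\]

Insert (\ref{rep2}) and expand the square. Terms independent of $t$ drop out, because $\int_0^T\dot\psi\,dt=0$. This disposes of $\om_{0,n}^2$. It also disposes of the products of $\om_{0,n}$ with the waves $j\le N/2$, since $F_j-a_j$ is negligible for these.

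In the remaining oscillatory terms, replace $\Phi^0$ by $\Phi_n^0$ in the definition of $\dot\psi$. The error is negligible, and the new function has gradient at most $C\la_n^{0+}$. One integration by parts then bounds the product of $\om_{0,n}$ with a wave $j>N/2$ by $C\la_j^{-1+}\la_n^{1+}$. The phases $\la_j\phi_j\pm\la_i\phi_i$ with $i<j$, and $2\la_j\phi_j$, have locally constant gradients of length at least $\la_j/2$ near the supports of the corresponding amplitudes. These terms are therefore at most $C\la_j^{-1+}$. All of them are negligible, and we are left with
\begin{equation}
\int_QD\psi=\frac14\sum_{n<j<2N}\int_Q|F_j|^2\dot\psi+\text{negligible}. \label{diag}
\end{equation}

Consider a train with an index $j\in(n,2N)$. Then $\delta\min I\le n$. By (\ref{whole}) and (\ref{visc}), both $M^\nu_{j-1}\tau$ and $M^0_{j-1}\tau$ are within $\la_n^{-1+}$ of $M_n^0\tau$. With (\ref{comp}) this gives $r/4\le|\xi_j|\le4r$, in the viscous case as well as the inviscid one. Thus $\en\la_j|\xi_j|$ in case (F), and $(\nu\la_j^2\int_0^t|\xi_j|^2)^{1/2}$ in case (V), lie within a factor $8$ of $2^{j-N+\Lambda}$. It follows that
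\[
|F_j|^2=c_j^2a^2\Big(\mathbf{1}_{\{j\le N-\Lambda\}}+O\big(2^{-|j-N+\Lambda|}\big)\Big).
\]
Since $\min I<2N$, we have $|\Lambda|\le N/2$ for large $N$. So the sum of $|F_j|^2$ over the indices of this train in $(n,2N)$ is $a^2[\Sigma(N-\Lambda)-\Sigma(n)+O(1)]$. We may replace $\Sigma(n)$ by $\Sigma(N)$ in (\ref{diag}), because both are independent of $t$. $\Box$

\bigskip
\noindent{\bf 3.4. Stretching at a prescribed time}
\medskip

\noindent In this subsection $\nu=0$. For a continuous path $M(t)$ of matrices of determinant one, a vector $\tau\neq0$ and $S\in\mathbb{R}$, define a new path by
\[
(\Sh_{\tau,S}M)(t)\,y=M(t)\Big(y+S\det(y,\tau)\,\tau\int_0^t|M\tau|^{-2}\Big).
\]
Proposition 1(c) says that a wave replaces $M$ by $\Sh_{\tau,S}M$, with $S=a\cos\la\phi$, up to a small error. The operation does not depend on the length of $\tau$. It leaves $M\tau$ unchanged, so that
\begin{equation}
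\Sh_{\tau,S}\Sh_{\tau,S'}=\Sh_{\tau,S+S'}. \label{group}
\end{equation}
It is uniformly continuous, in the supremum norm, on bounded sets of $(M,\tau,S)$ with $|\tau|=1$.

Two such shears suffice for our purpose. The first makes the wavenumber of the second pass through a sharp minimum at $t_*$, so that the second acts mainly near that time.

\begin{Lm}
Let $|M|\le C_1$, $0<t_*<T$, $A\geq1$ and $S_1,S_2\in[A,2A]$. There are a vector $f\neq0$, depending continuously on $(M,S_1)$, and unit vectors $y^\pm$, depending continuously on $(M,S_1,S_2)$, such that $M^{(2)}=\Sh_{f,S_2}\Sh_{e_2,S_1}M$ satisfies
\begin{equation}
|M^{(2)}y^+|\asymp1+A(t-t_*)_+,\qquad|M^{(2)}y^-|\asymp A^{-1}+(t_*-t)_+ . \label{burst}
\end{equation}
The constants in these two-sided bounds depend only on $C_1$, $t_*$ and $T$.
\end{Lm}

\noindent{\it Proof:} Let $\theta=\int_0^t|Me_2|^{-2}$, $s(t)=S_1(\theta(t)-\theta(t_*))$ and $f=e_1-S_1\theta(t_*)e_2$. Then $s'\asymp A$ and $s(t_*)=0$. The path $M^{(1)}=\Sh_{e_2,S_1}M$ satisfies $M^{(1)}e_2=Me_2$ and $M^{(1)}f=M(e_1+se_2)$.

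Put $z=S_2\int_0^t|M^{(1)}f|^{-2}$, so that $z'\asymp s'/(1+s^2)$. Since $\det(e_2,f)=-1$, for any constant $c$ we have
\[
M^{(2)}(e_2+cf)=M\big((c-z)e_1+(1+(c-z)s)e_2\big).
\]
The length of this vector is comparable to $|c-z|+|1+(c-z)s|$.

Take $c=0$. For $t\le t_*$ we have $s\le0$ and $0\le z\le C/(1+|s|)$, so the length is comparable to $1$. For $t\geq t_*$ we have $z\asymp1$, so it is comparable to $1+|s|$. Thus $y^+=e_2$ works.

Take $c=z(T)$. For $t\geq t_*$ we have $s\geq0$ and $0\le c-z\le C/(1+s)$, while $c-z\asymp1$ for $t\le t_*$. The length is therefore comparable to $1+A(t_*-t)_+$. At $t=0$ this shows that $|e_2+cf|\asymp A$. Let $y^-$ be this vector, normalized. $\Box$

\medskip
We must now produce a strong shear from waves of small amplitude. Let $U$ be a finite union of open discs $B_i$ with disjoint closures. We say that $V'\subset V\subset U$ {\it fills a fraction $c$} of $V$ if $|V'\cap B_i|\geq c|V\cap B_i|$ for all $i$.

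Given an open $V\subset U$, a continuous unit field $\tau_*$ on $V$ and a tolerance, we can choose an {\it adapted pair} $\phi,\zeta\in C_c^\infty(V)$. By this we mean:
\begin{itemize}
\item $0\le\zeta\le1$, and $\zeta=1$ on a finite union of open squares which fills a fraction $\frac12$ of $V$;
\item near $\supp\zeta$, the field $\nabla^\perp\phi$ is a locally constant unit vector, within the tolerance of $\tau_*$.
\end{itemize}
To obtain such a pair, take finitely many disjoint closed squares in $V$ on which $\tau_*$ is nearly constant, and let $\phi$ be affine near each of them.

Call a system {\it free on $U$} if it has finitely many trains, at most one of them is infinite, and that one has indices of a single parity and a phase supported outside $\overline U$. By Proposition 1(c), $M_n^0$ then converges uniformly on $[0,T]\times\overline U$. We call the limit the {\it limiting deformation}.

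\begin{Lm}
Let a system be free on $U$, with limiting deformation $M$. Let $V\subset U$ be open, let $\tau_*$ be a continuous unit field on $V$, and let $A,\eta>0$. One can add a finite train, with phase supported in $V$, with arbitrarily large indices, and with
\begin{equation}
\|a\|_\infty\Big(1+\sup_{[0,T]\times\supp a}|\log_2r|\Big)<\eta, \label{quiet}
\end{equation}
so that the result is a system free on $U$ with the following property. There are an open $V'\subset V$ which fills a fraction $1/20$ of $V$, and a continuous $S:V'\to(A,2A)$, such that the new limiting deformation $M'$ satisfies $|M'-\Sh_{\tau_*,S}M|<\eta$ on $[0,T]\times V'$.
\end{Lm}

\noindent{\it Proof:} Choose an adapted pair for which $\tau=\nabla^\perp\phi$ satisfies $|\Sh_{\tau,S}M-\Sh_{\tau_*,S}M|<\eta/2$ on the squares, for all $|S|\le2A$. Consider the train
\[
a=A\sqrt{2/L}\,\zeta,\qquad I=\{J+2,J+4,\dots,J+2L\},\qquad c_j=1,
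\]
where $J$ has a parity not used by an infinite train. We choose $L$ large and then $J$ large. Conditions (S1)--(S3) then hold. For large $J$, $|\log_2r|$ is bounded in terms of $\sup|M|$ alone, so (\ref{quiet}) holds as well.

Let $p_L(y)=\sqrt{2/L}\sum_{l=1}^L\cos4^ly$ and $S=Ap_L(2^J\phi)$. By Proposition 1(c), (\ref{group}) and uniform continuity, $M'-\Sh_{\tau,S}M\to0$ uniformly on the squares as $J\to\infty$ with $L$ fixed.

The central limit theorem for lacunary series \cite{SZ} states that $p_L(y)$, with $y$ uniform on $[0,2\pi]$, converges in law to a standard Gaussian as $L\to\infty$. For large $L$, the event $1<p_L<2$ therefore has probability greater than $1/8$. On each square, $2^J\phi$ becomes equidistributed modulo $2\pi$ as $J\to\infty$. So we may take for $V'$ the part of the squares where $A<S<2A$. $\Box$

\bigskip
\noindent{\bf 3.5. Proof of Theorems 1 and 2}
\medskip

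\noindent Both theorems follow from one construction.

\begin{Prop}
For $q\geq1$, let $\mu_q^+\neq0$ and $\mu_q^-$ be finite sums of positive point masses in $Q$. There are a system of finite trains and compactly supported functions $\chi_q:\mathbb{R}\to[0,1]$ with the following properties. Each $\chi_q$ equals $1$ at some integer, $\sum_q\chi_q(N)=1$ for large $N$, and, in cases (F) and (V) respectively,
\[
Z_\en(\om)-\sum_q\chi_q(N)(\mu_q^+-\mu_q^-)\to0,\qquad\nu|\nabla\om^\nu|^2-\sum_q\chi_q(N)\mu_q^+\to0
\]
in distributions, for every mollifier. The bound (\ref{lower}) can be arranged as well.
\end{Prop}

\noindent{\it Proof:} Let $\eta_q=2^{-q}/(1+\mu_q^+(Q)+\mu_q^-(Q))$. Stage $q$ adds three trains, with indices of the parity of $q$, amplitudes at most $2^{-q-2}\delta$, and phases supported in a union $U_q$ of discs with $|U_q|<\eta_{q+1}^2$. Two of them are finite. The third, called the $q$th {\it carrier}, is infinite at first and is cut off at stage $q+1$. We begin with the empty system and $U_0=\emptyset$.

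\smallskip
{\it Step 1. The discs.} List the atoms of $\mu_q^+$ and $\mu_q^-$ as masses $m_i$ at points $(t_i,x_i)$, and attach to each its sign. Consider the Euler flow $\Phi^0$ of the current system. The preimage under $\Phi^0(t_i,\cdot)$ of the disc of radius $\eta_q$ about $x_i$ is open, and its area exceeds $|\overline U_{q-1}|$. It therefore contains a closed disc $\overline B_i$ disjoint from $\overline U_{q-1}$. Choose these discs mutually disjoint and of total area less than $\eta_{q+1}^2$, and let $U_q=\bigcup B_i$. The current system is free on $U_q$.

All further changes will be made at indices so large that, by (\ref{tail}), the final flow is within $\eta_q$ of the current one. For the final flow, then,
\begin{equation}
|\Phi^0(t_i,x)-x_i|\le2\eta_q\qquad(x\in B_i). \label{place}
\end{equation}

\smallskip
{\it Step 2. The two shears.} Let $M$ be the limiting deformation on $\overline U_q$ and $C_1=\sup|M|$. Let $A$ be large, as specified in Step 3. On $B_i$ we use Lemma 1 with $t_*=t_i$.

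Apply Lemma 2 on $U_q$ with $\tau_*=e_2$, obtaining a set $V'$ and a function $S_1$. Apply it again on $V'$ with $\tau_*=f/|f|$, where $f=f(M,S_1)$, obtaining $V''$ and $S_2$. Both times take $\eta\le2^{-q-2}\delta$. The set $V''$ fills a fraction $1/400$ of $U_q$. By uniform continuity, if the two values of $\eta$ are small, the new limiting deformation on $V''$ is as close as we wish to $M^{(2)}$.

\smallskip
{\it Step 3. The carrier.} On $V''\cap B_i$ let $\tau_*$ be $y^+$ or $y^-$, according to the sign of the $i$th atom. Take an adapted pair $\phi,\zeta$ on $V''$. The carrier has phase $\phi$, and amplitude $a=\alpha_i\zeta$ on $B_i$, where the constants $\alpha_i$ are determined by
\begin{equation}
\log_2A\int_{B_i}a^2=8m_i. \label{mass}
\end{equation}
Thus $\alpha_i^2\le6400\,m_i/(|B_i|\log_2A)$. Its first index is $J+1$, which has the parity of $q$.

If the tolerances are small and $J$ is large, depending on $A$, then its stretching factor $r=|M_J^0\tau|$ obeys the appropriate bound in (\ref{burst}) on $B_i\cap\supp a$, with constants independent of $A$. For a positive atom this gives $\int_0^tr^2\asymp t+A^2(t-t_i)_+^3$. For a negative atom it gives $\int_0^tr^2\asymp t$. Consequently
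\begin{equation}
\int_0^T\big|\Lambda(t,x)-\varsigma_i\log_2A\;\mathbf{1}_{\{t>t_i\}}\big|\,dt\le C_2\qquad(x\in B_i\cap\supp a), \label{step}
\end{equation}
where $C_2$ depends only on $C_1$, $T$ and the $t_i$. Here $\varsigma_i=1$ for a positive atom. For a negative atom, $\varsigma_i=-1$ in case (F) and $\varsigma_i=0$ in case (V).

The discs and $C_2$ do not depend on $A$. We can therefore fix $A$, before applying Lemma 2, so large that
\begin{equation}
\|a\|_\infty\le2^{-q-2}\delta,\qquad C_2\int a^2\le2^{-q}. \label{smalla}
\end{equation}

Let $R_q=4+\sup|\log_2r|$, with $R_0=4$, and choose an integer $L_q\geq\max(R_q,R_{q-1})^2$. Let $\chi_q$ vanish up to $J$, rise linearly to $1$ at $J+L_q$, and equal $1$ afterwards. If $q>1$, redefine $\chi_{q-1}$ to be $1-\chi_q$ on $[J,\infty)$. The $q$th carrier uses the indices $j\equiv q\pmod2$ with $\chi_q(j)>0$, and its weights are $c_j=\chi_q(j)^{1/2}$. The previous carrier is modified by the same rule, and becomes finite.

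For large $J$ we again have a system. Indeed, the phase supports of the two carriers are disjoint, and all other trains are finite and were chosen before $J$. All later changes are made at indices above $J+L_q$. They do not affect the stretching factor of any train already present.

\smallskip
{\it Step 4. The limits.} In the final system all trains are finite, and $\chi_q$ has Lipschitz constant at most $R_q^{-2}$. We apply Proposition 3. At times where $\psi$ does not vanish identically, every train has $|\Lambda|\le\sup|\log_2r|+C$.

For any train, $|\Sigma(N-\Lambda)-\Sigma(N)|\le|\Lambda|+1$. By (\ref{quiet}), the two shear trains of stage $q$ thus contribute $O(2^{-q})$ to (\ref{formula}). The $q$th carrier uses every second index, so
\[
\Sigma(N-\Lambda)-\Sigma(N)=-\tfrac12\chi_q(N)\Lambda+O\big(1+R_q^{-2}(1+|\Lambda|)^2\big)=-\tfrac12\chi_q(N)\Lambda+O(1).
\]
By (\ref{step}) and (\ref{smalla}), and then by (\ref{place}) and (\ref{mass}),
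\begin{align*}
-\frac18\int_Qa^2\Lambda\dot\psi&=\sum_i\varsigma_i\frac{\log_2A}{8}\int_{B_i}a^2\,\psi(t_i,\Phi^0(t_i,x))\,dx+O(2^{-q})\\
&=\sum_i\varsigma_im_i\,\psi(t_i,x_i)+O(2^{-q}).
\end{align*}
The constants do not depend on $q$. Every carrier with $\chi_q(N)>0$ occurs in (\ref{formula}). The least stage occurring there tends to infinity with $N$, so the sum of the errors tends to zero. This proves the two limits.

\smallskip
{\it Step 5. The spectrum.} Let $\nu=0$ and $\en=2^{-N}$, and take $\hat\varphi=\sum_{|l|\le2}\hat\rho(2^{-l}\cdot)$, which equals $1$ for $\frac14\le|\xi|\le4$. Use (\ref{rep}) with $n=\lfloor N/10\rfloor$. Now $(\om_n^0)_\en$ is negligible, because $\hat\varphi(0)=0$. The integration by parts which led to (\ref{diag}) gives
\[
\|\om_\en(t)\|_2^2=\frac12\sum_{n<j<2N}\int|F_j|^2dx+O(2^{-cN}),
\]
with constants independent of the system.

For large $N$ there is a $q$ with $\chi_q(N)\geq\frac12$. At each point of the support of that carrier, choose $j\equiv q\pmod2$ with $|j-N+\log_2r|\le1$. Then $n<j<2N$ and $\chi_q(j)\geq\frac14$, and (\ref{comp}) gives $|F_j|^2\geq a^2/4$. Hence
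\[
\|\om_\en(t)\|_2^2\geq\frac18\int a^2-C2^{-cN}.
\]
Here $N>J$, and $J$ was chosen after $a$. Taking $J$ large at each stage makes the right side at least $25g_N^2$. This gives (\ref{lower}). $\Box$

\medskip
\noindent{\it Proof of Theorems 1 and 2:} Every nonnegative Radon measure on $Q$ is a distributional limit of nonzero finite sums of positive point masses. Choose $\mu_q^+\to\mu$ and $\mu_q^-\to\mu'$. Propositions 2 and 4 give Theorem 2(a), and the case $\mu'=0$ gives Theorem 1. The datum is close to $\bar\om_0$ when $\delta$ is small and $j_0$ is large. For Theorem 2(b), take $\mu_q^-=0$ and let $\mu_q^+$ alternate between two different point masses. $\Box$

\medskip
\noindent{\it Proof of Corollary 1:} Smooth Euler solutions satisfy the K\'arm\'an-Howarth-Monin identity
\[
\partial_t\|\delta_zu\|_2^2+\nabla_z\cdot\int\delta_zu\,|\delta_zu|^2dx=0.
\]
Integrate it over $|z|\le\en$ for $u_n^0$ and let $n\to\infty$. In distributions on $(0,T)$ we obtain
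\[
\frac1{\en^3}\int_{S^1}\frac{dn}{2\pi}\int(n\cdot\delta_{\en n}u)|\delta_{\en n}u|^2dx=-\frac18\,\partial_t\sum_km(\en k)|\hat\om_k|^2 .
\]
Here $\hat\om_k$ are the Fourier coefficients in an orthonormal basis, and
\[
m(\xi)=\frac{4}{\pi|\xi|^2}\int_{|z|\le1}|e^{i\xi\cdot z}-1|^2dz.
\]
By (\ref{bal}), $\frac14\int Z_\en\,dx$ is given by the same expression with $|\hat\varphi|^2$ in place of $m$. The difference $m-|\hat\varphi|^2$ is $O(\min(|\xi|,|\xi|^{-2}))$, and $\sup_t\|P_N\om\|_2\to0$ by Proposition 2. So the difference of the two sums tends to zero uniformly in $t$, and the corollary follows from (\ref{main}). $\Box$

\bigskip
\noindent{\bf 3.6. Proof of Theorem 3}
\medskip

\noindent Let $\mathcal{F}_n$ be the set of $\om_0\in\mathcal{B}$ for which the supremum in (\ref{KB}) is at most $n$. It is closed, because for fixed $\nu$ the velocity depends continuously on its initial value in $L^2$, and the norm is lower semicontinuous under this convergence. If $\om_0\in\mathcal{F}_n$ is smooth, its Euler solution obeys the same bound, by the inviscid limit.

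It therefore suffices to find, near any smooth $\bar\om_0$, smooth data whose Euler solutions are arbitrarily large in $L^2(0,T;B^{0,\infty}_2)$. We use Proposition 1 twice, with $\nu=0$. For fixed smooth $\om_0,a,\phi$, with $\nabla\phi\neq0$ on $\supp a$, its hypotheses hold once $\la$ is large. Fix $\eta>0$ and an integer $m$. The constants below do not depend on $\eta$ or $m$.

Choose distinct points $x_1,\dots,x_m$. Let the first wave have phase $e_1\cdot(x-x_i)$ near $x_i$, and an amplitude supported near these points, with $a(x_i)=2^i$ and $\|a\|_2\le\eta$. For large $\la$ it changes the datum by at most $2\eta$ in $L^2$. By part (c),
\[
|\tilde M(t,x_i)e_1|=|M(t,x_i)(e_1+2^i\theta e_2)|+o(1)\asymp2^i\qquad(T/2\le t\le T).
\]
Fix such a $\la$. By continuity the same bound holds on small disjoint closed discs $\overline B_i$ about the $x_i$.

Add a second wave, of frequency $2^J$, with $\tau=2^{-i}e_1$ on $B_i$. Let its amplitude be supported in $\bigcup B_i$, with $\|a\|_{L^2(B_i)}=\eta$ for each $i$. At $t=0$ we have $|\xi|=2^{-i}$ on $B_i$, so each block $P_N$ sees a bounded number of the discs. By part (d), this wave changes the datum by at most $C\eta$ in $B^{0,\infty}_2$ when $J$ is large.

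For $T/2\le t\le T$, on the other hand, $|\xi|\asymp1$ on all the discs. Let $\om'$ be the resulting Euler solution. For each fixed integer $l$, part (d) gives
\[
\|P_{J+l}\,\om'(t)\|_2^2\to\frac12\int a^2\hat\rho(2^{-l}\xi)^2dx\qquad(J\to\infty),
\]
uniformly in $t$. The sum of the right side over a range $|l|\le l_0$, with $l_0$ independent of $m$, is at least $cm\eta^2$. Thus for large $J$ the norm of $\om'$ in $L^2(0,T;B^{0,\infty}_2)$ is at least $c\eta\sqrt m$, while its datum is within $C\eta$ of $\bar\om_0$. Since $\eta$ and $m$ are arbitrary, each $\mathcal{F}_n$ has empty interior. $\Box$

\end{document}
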